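# Cheng's conjecture for Stein spaces in dimensions two and three, and for log canonical singularities in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, Ω is a connected normal Stein space of dimension n ≥ 2 with compact smooth strongly pseudoconvex boundary. As in [HL], Ω is relatively compact in a Stein space Ω′ embedded in Euclidean space. We may assume that Ω′ is normal and that its finitely many singular points lie in Ω. We write 𝔹 for the unit ball of ℂⁿ.

### Previous results

Cheng conjectured that a smoothly bounded strongly pseudoconvex domain in ℂⁿ with Einstein Bergman metric is biholomorphic to 𝔹. This was proved by Fu–Wong and Nemirovski–Shafikov for n = 2, and by Huang–Xiao for all n. Huang–Xiao [HX] conjectured the same for Ω. The best results I know on this conjecture are the following.

* Huang–Li [HL] proved that if the Bergman metric on Reg Ω is Einstein, then ∂Ω is spherical. They deduced that Ω ≅ 𝔹 if Ω is smooth, and that Ω is a finite ball quotient if ∂Ω is algebraic.
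* Ebenfelt–Xiao–Xu [EXX] proved the conjecture for 𝔹/Γ with Γ finite, fixed point free and abelian.
* Ganguly–Sinha [GS] proved it for all finite fixed point free quotients of the two-dimensional ball, and hence for n = 2 with algebraic boundary.

Later work on weakly pseudoconvex domains, such as that of Savale–Xiao, concerns nonsingular domains. This account of the literature is from memory.

### New results

**Theorem 1.** *Suppose that the Bergman metric on* Reg Ω *is Kähler–Einstein.*

**(A)** *If n = 2 or n = 3, then Ω is biholomorphic to 𝔹.*

**(B)** *In every dimension, Ω is biholomorphic to 𝔹 provided that each singular point x satisfies at least one of these conditions:*

1. *The germ (Ω, x) is log canonical.*
2. *The image of the local fundamental group at x in* π₁(Reg Ω) *contains no nonabelian free group.*
3. *Near x there is an effective ℚ-divisor Δ such that $K_\Omega+\Delta$ is ℚ-Cartier and every divisor with centre x has discrepancy greater than −(n−1)/3.*

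**(C)** *In every dimension, with no further assumption, there is a resolution p: X → Ω, biholomorphic over* Reg Ω, *on which the Bergman metric extends to a smooth complete Kähler–Einstein metric.*

Discrepancies on a resolution p: Y → Ω are the numbers $a_i$ in $K_Y+p_*^{-1}\Delta=p^*(K_\Omega+\Delta)+\sum a_iE_i$. Log canonical means that $K_\Omega$ is ℚ-Cartier and all discrepancies for Δ = 0 are at least −1.

**Corollary 2.** *In every dimension n ≥ 2, the Huang–Xiao conjecture holds in each of the following cases:*

* *Every singularity of Ω is a quotient or a complete intersection singularity.*
* *π₁(∂Ω) contains no nonabelian free group (for example, it is finite, solvable or amenable).*
* *∂Ω is CR equivalent to an algebraic CR manifold in a complex Euclidean space.*

*In particular, for a finite fixed point free group Γ ⊂ U(n), the Bergman metric of 𝔹/Γ is Einstein only if Γ is trivial.*

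Part (A) settles the conjecture in dimensions two and three. Part (B) contains the cases proved in [EXX] and [GS]. I do not prove the conjecture for n ≥ 4 when some singular point fails all three conditions in (B).

We first prove (C). An index formula on X then gives (A), and a curvature inequality along the exceptional divisors of X gives (B).

## 2. Preliminaries

For an n-form $f=\hat f\,dz_1\wedge\dots\wedge dz_n$, put $|f|^2=|\hat f|^2d\lambda$, where dλ is Lebesgue measure. Let A² be the space of square integrable holomorphic n-forms on Reg Ω, with orthonormal basis $(f_j)$. Write

$$\mathcal K=\sum|f_j|^2=k\,d\lambda,\qquad g_{i\bar j}=\partial_i\partial_{\bar j}\log k,\qquad \omega=i\partial\bar\partial\log k,\qquad\gamma=\frac{\omega}{2\pi}.$$

A subscript 0 denotes the corresponding objects on 𝔹. Thus $k_0=n!\pi^{-n}\rho^{-n-1}$, where ρ = 1 − |z|².

From now on g is Einstein. We use three facts from [HL, Theorem 1.1, Propositions 3.1 and 3.3].

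* ∂Ω is spherical.
* If a small smooth strongly pseudoconvex subdomain shares an open piece of boundary with Ω, the two Bergman kernels differ on the diagonal by a function smooth up to that piece.
* With $C_n=(n+1)^n\pi^n/n!$,

$$\det(g_{i\bar j})=C_nk,\qquad\text{equivalently}\qquad \mathcal K=\frac{\gamma^n}{(n+1)^n}.\tag{1}$$

In particular, Ric(g) = −g.

Fix a defining function r, positive in Ω, with −r strictly plurisubharmonic near ∂Ω. Local CR equivalences with the sphere extend to one-sided biholomorphisms into 𝔹 that are diffeomorphisms up to the boundary. Call these *spherical charts*. By the Poincaré–Alexander theorem, their transition maps near ∂Ω are automorphisms of 𝔹. So $g_0$ and $\mathcal K_0$ are well defined on a thin collar $\mathcal C=\{0<r<r_0\}$.

Localization, applied to both Ω and 𝔹, shows that $u=\log(\mathcal K/\mathcal K_0)$ is $r^{n+1}$ times a function smooth up to ∂Ω. With respect to $g_0$, we therefore have, for all j ≥ 0,

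$$|\nabla^ju|=O(r^{n+1}),\qquad |\nabla^jr|=O(r),\qquad \operatorname{vol}\{\varepsilon\le r\le2\varepsilon\}=O(\varepsilon^{-n}).\tag{2}$$

We also need Calabi's rigidity principle.

**Lemma 3.** *Let a, b be holomorphic maps from a connected complex manifold to ℓ² with ‖a‖ = ‖b‖. Then b = Ta for a linear isometry T defined on the closed span of the values of a.*

*Proof.* Polarization gives ⟨a(z), a(w)⟩ = ⟨b(z), b(w)⟩. Hence a(z) ↦ b(z) extends linearly and isometrically. ∎

## 3. The smooth model: proof of (C)

We blow up the sheaf of square integrable forms and show that (1) forces the result to be smooth. The use of the Gauss map is familiar from the work of Hano and Hulin on Einstein submanifolds of projective space. The last step is the argument behind the smoothness criteria of Zariski, Lipman and Nobile.

Let 𝒢 be the direct image of the canonical sheaf of a resolution of Ω′. It is coherent, and its sections are the holomorphic n-forms on the regular part that are square integrable near the singular points. By Cartan's Theorem A, there are nonzero sections $s_0,\dots,s_m$ on Ω′ that generate 𝒢 over $\overline\Omega$.

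Let X ⊂ Ω × ℙᵐ be the closure of the graph of $[s_0:\dots:s_m]$ over Reg Ω, with its reduced structure. The projection p: X → Ω is proper and is biholomorphic over Reg Ω.

It suffices to work on the part U of X where the zeroth homogeneous coordinate is nonzero. The set U° = Reg Ω ∖ {s₀ = 0} is connected and dense in U. The Euclidean coordinates of Ω′ and the functions $s_j/s_0$ embed U in Euclidean space. Call all these functions $y_1,\dots,y_e$.

The forms $s_0$ and $y_\alpha s_0$ lie in A². Choose the basis $(f_j)$ so that they are finite linear combinations of its members.

Each f ∈ A² is locally a holomorphic combination of the $s_j$, so f/s₀ is holomorphic on U. Put $h_j=f_j/s_0$ and $h=(h_j)$. The uniform boundedness principle, applied to evaluations at points of U°, shows that ‖h‖ is locally bounded on U. Also h never vanishes, because 1 is a finite linear combination of the $h_j$.

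For $I=(i_0<\dots<i_n)$, let

$$W_I=\sum_{l=0}^n(-1)^l h_{i_l}\,dh_{i_0}\wedge\dots\wedge\widehat{dh_{i_l}}\wedge\dots\wedge dh_{i_n}.$$

The Gram determinant identity

$$\det\big(\partial_i\partial_{\bar j}\log\|h\|^2\big)=\|h\|^{-2(n+1)}\|h\wedge\partial_1h\wedge\dots\wedge\partial_nh\|^2$$

turns (1) into

$$\sum_I|W_I/s_0|^2=C_n\|h^{\otimes(n+2)}\|^2\qquad\text{on }U^\circ .$$

By Lemma 3, there is a linear isometry T with

$$(W_I/s_0)_I=\sqrt{C_n}\;T\big(h^{\otimes(n+2)}\big).\tag{3}$$

Thus each $W_I/s_0$ is an ℓ²-linear combination of products of n + 2 of the $h_j$. By Cauchy–Schwarz, this series converges locally uniformly on all of U. Locally uniform limits of holomorphic functions on a reduced complex space are holomorphic, so $W_I/s_0\in\mathcal O(U)$. Apply multilinearity to $(1,y_{\alpha_1},\dots,y_{\alpha_n})$. Writing $dy_J=dy_{\alpha_1}\wedge\dots\wedge dy_{\alpha_n}$, we get

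$$dy_J/s_0\in\mathcal O(U)\qquad\text{for every }J.\tag{4}$$

Fix x ∈ U. The vector $h(x)^{\otimes(n+2)}$ is a weak limit of values on U°, so it lies in the domain of T and (3) holds at x. Hence some $W_I/s_0$ is nonzero at x. Since $W_I$ is an $\mathcal O_{X,x}$-linear combination of the $dy_J$, some $dy_J/s_0$ is a unit at x. Say J = (1, …, n).

On U° near x, the functions $y_1,\dots,y_n$ are then local coordinates. Each $\partial y_\alpha/\partial y_i$ is a ratio $\pm dy_{J'}/dy_J$, so by (4) it is the restriction of an ambient holomorphic function $F_{\alpha i}$. The vector fields

$$V_i=\partial_{y_i}+\sum_{\alpha>n}F_{\alpha i}\,\partial_{y_\alpha},\qquad 1\le i\le n,$$

are tangent to U°. They therefore preserve the ideal of X, and their flows preserve X.

Composing these flows identifies the germ (X, x) with the product of (ℂⁿ, 0) and the slice $X\cap\{y_i=y_i(x),\ i\le n\}$. Since dim X = n, the slice is a point. So X is smooth at x, with coordinates $y_1,\dots,y_n$, and s₀ is a local frame of $K_X$.

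Consequently $\mathcal K=\|h\|^2|s_0|^2$ is a smooth positive volume form on X. The form ω is smooth and semipositive. Equation (1) persists by continuity, so ω is positive and Einstein. It is complete by (2). This proves (C). ∎

Note that A² is also the Bergman space of X, and that γ represents $c_1(K_X)$. The fibres of p are projective, and they are connected because Ω is normal.

We record a version of Lu Qi-Keng's theorem.

**Lemma 4.** *If g has constant holomorphic sectional curvature, then Ω ≅ 𝔹.*

*Proof.* Since g is complete and Ric(g) = −g, there is a holomorphic locally isometric covering ϖ: (𝔹, g₀) → (X, g). By (1), $\sum|\varpi^*f_j|^2=\mathcal K_0$. Lemma 3 shows that each $\varpi^*f_j$ lies in A²(𝔹) and has norm at most 1. Its squared norm is the number of sheets of ϖ, so X ≅ 𝔹. The fibres of p are then points, and normality gives X ≅ Ω. ∎

## 4. An index formula: proof of (A)

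Let τ(g) be the top-degree Chern–Weil form of $\operatorname{Td}(TX)\operatorname{ch}(K_X)$. It equals $(-1)^n\operatorname{Td}_n(g)$.

Fix a smooth function θ: ℝ → [0,1] equal to 0 on (−∞,1] and to 1 on [2,∞). For small ε put $\theta_\varepsilon=\theta(r/\varepsilon)$, extended by 1 to the rest of X. By (2), $|d\theta_\varepsilon|$ is bounded uniformly in ε.

**Proposition 5.** *In every dimension n ≥ 2,*

$$\lim_{\varepsilon\to0}\int_X\theta_\varepsilon\,(\tau(g)-\mathcal K)=0.$$

This is in the spirit of the index theorem of Donnelly–Fefferman [DF] and the renormalized characteristic numbers of Burns–Epstein [BE]. The point is that there is no boundary term.

*Proof.* **Step 1: changing the metric.** For a fixed small ε₀, put

$$\omega'=\omega-i\partial\bar\partial\big((1-\theta_{\varepsilon_0})u\big).$$

By (2), this defines a complete Kähler metric g′ that equals g₀ near ∂Ω. The Chern–Weil transgression formula and (2) give τ(g) − τ(g′) = dβ with $|\beta|=O(r^{n+1})$. Hence $\int\theta_\varepsilon\,d\beta=O(\varepsilon)$, and it suffices to prove the proposition with τ(g′) in place of τ(g).

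We use g′ for the rest of the proof. Let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ act on (n,q)-forms. It is essentially self-adjoint, by completeness. For q = 0 its L² kernel is A². The orthogonal projection P onto A² satisfies $P(x,x)\,dV=\mathcal K$.

**Step 2: □ has a bounded inverse G in degrees q ≥ 1.** We use the Donnelly–Fefferman estimate. Near ∂Ω, the function ψ = −log r satisfies $i\partial\bar\partial\psi\ge c\omega'$ and |dψ| ≤ C. Let α be an (n,q)-form compactly supported there. The Bochner–Kodaira–Nakano inequality with weight $e^{-s\psi}$, applied to $e^{s\psi/2}\alpha$, gives

$$(cs-C's^2)\|\alpha\|^2\le2\langle\Box\alpha,\alpha\rangle .$$

For small s > 0 this is a positive lower bound outside a compact set. By a cutoff and Rellich's lemma, 0 is not in the essential spectrum. It remains to show that the kernel is zero.

Wedging with $(\omega')^q$ identifies (n−q,0)-forms with (n,q)-forms. This map is a constant multiple of an isometry and commutes with □. So an element of the kernel corresponds to an L² holomorphic (n−q)-form α.

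In a spherical chart, $|\alpha|^2\ge c\rho^{n-q+1}|\alpha|^2_{\rm eucl}$ and $dV\asymp\rho^{-n-1}d\lambda$. Each coefficient F of α therefore satisfies $\int|F|^2\rho^{-1}d\lambda<\infty$. Locally, Cauchy–Schwarz gives

$$\varepsilon^{-1}\int_{\rho<2\varepsilon}|F|\,d\lambda\le C\Big(\int_{\rho<2\varepsilon}|F|^2\rho^{-1}d\lambda\Big)^{1/2}\longrightarrow0 .$$

Cutting off with θ(ρ/ε), we see that the extension of F by zero across the sphere is holomorphic in the sense of distributions. Hence F = 0, and α = 0.

The same argument gives a bounded inverse G₀ on 𝔹.

**Step 3: comparing the Green kernels.** Take a spherical chart 𝔹 ∩ B(ζ, 4δ), with |ζ| = 1 and δ small, on which g′ = g₀. On this chart, the kernel

$$H(y,x)=G(y,x)-G_0(y,x)$$

is annihilated by □ in each variable, so it is smooth. We claim that

$$\big|\nabla_yH(y,x)|_{y=x}\big|=o(\rho(x)^n)\tag{5}$$

uniformly for x ∈ 𝔹 ∩ B(ζ, δ/2) as ρ(x) → 0.

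Let $S=\{y\in\mathbb B:2\delta\le|y-\zeta|\le3\delta\}$. For x ∈ 𝔹 ∩ B(ζ, δ), put

$$m(x)^2=\int_S\big(|G_0(y,x)|^2+|\nabla_yG_0(y,x)|^2\big)\,dV(y).$$

The function $\Phi(y)=|G_0(y,0)|^2+|\nabla_yG_0(y,0)|^2$ is radial. It is also integrable on {|y| > 1/2}. Indeed, for α supported in {|y| > 1/4}, interior estimates give $|G_0\alpha(0)|\le C\|G_0\alpha\|\le C'\|\alpha\|$. By duality, $G_0(\cdot,0)$ is square integrable on that set. Interior estimates on geodesic balls of a fixed small radius then control its gradient.

Let $\varphi_x$ be the involution of 𝔹 exchanging 0 and x. For y ∈ S we have $|1-\langle y,x\rangle|\ge|y-x|^2/2\ge\delta^2/2$. Hence

$$|1-\langle\varphi_x(y),x\rangle|=\frac{\rho(x)}{|1-\langle y,x\rangle|}\le C\rho(x).$$

Every $w\in\varphi_x(S)$ therefore satisfies |w| ≥ 1 − Cρ(x). Moreover, w/|w| lies in the cap $\{\xi:|1-\langle\xi,x/|x|\rangle|\le C'\rho(x)\}$, whose spherical measure is $O(\rho(x)^n)$. Since Φ is radial and integrable near the sphere,

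$$m(x)^2\le C\rho(x)^n\int_{|w|\ge1-C\rho(x)}\Phi\,dV=o(\rho(x)^n).\tag{6}$$

Choose $\chi\in C_c^\infty(B(\zeta,3\delta))$ equal to 1 on B(ζ, 2δ). The first-order operator [□, χ] is supported in S and has bounded coefficients with respect to g₀. For a test form α in 𝔹 ∩ B(ζ, δ), put $e_\alpha=[\Box,\chi]G_0\alpha$.

On X we have $\Box(\chi G_0\alpha)=\alpha+e_\alpha$. Both $\chi G_0\alpha$ and the right side are in L², so

$$G\alpha=\chi G_0\alpha-Ge_\alpha .$$

Using this for two such forms α and α′ gives

$$\langle(G-G_0)\alpha,\alpha'\rangle=-\langle e_\alpha,\chi G_0\alpha'\rangle+\langle e_\alpha,Ge_{\alpha'}\rangle .$$

Since $e_\alpha$ is supported in S and G is bounded, the right side has modulus at most $C(\int m|\alpha|)(\int m|\alpha'|)$. Thus |H(y,x)| ≤ C m(x)m(y).

On the unit geodesic ball about x, the function ρ is comparable to ρ(x). So (6) and the interior estimate for $\Box_yH=0$ give (5).

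**Step 4: the heat supertrace.** For t > 0, let $A_t=\bar\partial^*Ge^{-t\Box}$ in degrees q ≥ 1, and let $A_t=0$ in degree 0. This operator has a smooth kernel, and

$$\bar\partial A_t+A_t\bar\partial=e^{-t\Box}-P.$$

Write str for the pointwise trace with sign $(-1)^q$. Integration by parts shows that the integrated supertrace of $\bar\partial(\theta_\varepsilon A_t)+(\theta_\varepsilon A_t)\bar\partial$ is zero. Therefore

$$\int_X\theta_\varepsilon\big(\operatorname{str}e^{-t\Box}(x,x)\,dV-\mathcal K\big)=-\int_X\operatorname{str}\big(\bar\partial\theta_\varepsilon\wedge A_t(x,x)\big)\,dV.\tag{7}$$

The corresponding operator $A_t^0$ on 𝔹 satisfies $A_t^0(x,x)=0$. Indeed, the symmetry at x commutes with $A^0_t$ and acts on $\Lambda^{n,q}_x$ by $(-1)^{n+q}$, while $A_t^0$ lowers q by one.

In a spherical chart we have the identity of kernels

$$A_t-A_t^0=\bar\partial_y^*H-\int_0^t\bar\partial_y^*\big(e^{-s\Box}-e^{-s\Box_0}\big)\,ds .$$

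By locality of the heat kernel, the integrand is $O(s^\infty)$ on compact subsets of the chart. So $A_t(x,x)\to(\bar\partial_y^*H)(x,x)$ locally uniformly as t → 0.

Patodi's local Riemann–Roch theorem for Kähler metrics [P] states that $\operatorname{str}e^{-t\Box}(x,x)\,dV\to\tau(g')$ locally uniformly. Fix a small ε and let t → 0 in (7). Covering ∂Ω by finitely many charts, we obtain from (5) and (2)

$$\Big|\int_X\theta_\varepsilon(\tau(g')-\mathcal K)\Big|\le o(\varepsilon^n)\cdot O(\varepsilon^{-n})=o(1).\qquad∎$$

**Proof of (A).** Let $c_1=-\gamma$ and $c_2$ be the Chern forms of g. We have $\operatorname{Td}_2=(c_1^2+c_2)/12$ and $\operatorname{Td}_3=c_1c_2/24$. By (1),

$$\tau(g)-\mathcal K=\begin{cases}\dfrac{3c_2-c_1^2}{36},&n=2,\\[2mm]\dfrac{(8c_2-3c_1^2)\wedge\gamma}{192},&n=3.\end{cases}$$

The Chen–Ogiue inequality [CO] states that a Kähler–Einstein metric satisfies

$$\big(2(n+1)c_2-nc_1^2\big)\wedge\omega^{n-2}\ge0$$

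pointwise, with equality everywhere exactly when the holomorphic sectional curvature is constant. Thus τ(g) − 𝒦 ≥ 0. Proposition 5 and Fatou's lemma force it to vanish. Lemma 4 gives Ω ≅ 𝔹. ∎

## 5. The developing map

For smooth Stein domains, the continuation of a spherical boundary structure to the interior is due to Nemirovski–Shafikov [NS]. We need a version for Reg Ω.

**Lemma 6.** *The boundary ∂Ω is connected, and* π₁(∂Ω) → π₁(Reg Ω) *is onto. The spherical charts continue to a local biholomorphism*

$$\operatorname{dev}:\widetilde{\operatorname{Reg}\Omega}\to\mathbb B$$

*of the universal cover, equivariant under a homomorphism* hol: π₁(Reg Ω) → Aut(𝔹).

*Proof.* Choose finitely many $\phi_j\in\mathcal O(\Omega')$ whose common zero set is Sing Ω. For small c > 0, the function $c(1+|z|^2)\sum|\phi_j|^2$ is less than 1/2 on $\overline\Omega$ and strictly plurisubharmonic on the regular part. Near ∂Ω, take its regularized maximum with 1 − Ar, for large A. This gives $\vartheta:\overline\Omega\to[0,1]$, strictly plurisubharmonic on the regular part, with ϑ⁻¹(0) = Sing Ω and ϑ⁻¹(1) = ∂Ω.

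A small Morse perturbation of −ϑ has only critical points of index at least n. So, up to homotopy, Reg Ω is obtained from ∂Ω by attaching cells of dimension at least 2. This proves the first sentence of the lemma.

Next, holomorphic tensor fields on 𝒞 extend to Reg Ω. To see this, choose global holomorphic vector fields and 1-forms on Ω′ that give frames at a prescribed regular point. The contractions of the tensor with them extend to Ω, by Hartogs' theorem for normal Stein spaces. This extends the tensor to the Zariski open set where the chosen fields and forms are frames. These extensions agree by the identity theorem.

The spherical charts define a flat holomorphic projective connection Π on 𝒞. Let F: Ω′ → ℂⁿ be holomorphic with $J_F=dF_1\wedge\dots\wedge dF_n\not\equiv0$. Let $\Pi_F$ be the pullback of the standard projective connection to $\{J_F\ne0\}$. Its Christoffel symbols are the trace-free part of $(F')^{-1}F''$. Hence $(\Pi-\Pi_F)\otimes J_F$ is a holomorphic tensor on 𝒞, and it extends to Reg Ω.

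It follows that Π extends to Reg Ω ∩ $\{J_F\neq0\}$. Varying F extends it to all of Reg Ω. Flatness is the vanishing of a holomorphic curvature tensor, so it persists. We obtain an equivariant developing map into ℙⁿ. By the surjectivity on π₁, we can normalize it so that its holonomy lies in Aut(𝔹) and it sends the whole preimage of 𝒞 into 𝔹.

The points that develop outside 𝔹 form a closed set Z ⊂ Reg Ω disjoint from 𝒞. If Z is nonempty, ϑ attains a maximum on Z. Through every point of ℙⁿ ∖ 𝔹 there is a complex line disjoint from 𝔹. So Z contains an embedded holomorphic disc through the maximum point. This contradicts strict plurisubharmonicity. ∎

**Lemma 7.** *If no fibre of p contains a divisor, then Ω ≅ 𝔹.*

*Proof.* In this case X ∖ Reg Ω has codimension at least two, so π₁(Reg Ω) = π₁(X), and dev extends holomorphically to the universal cover of X. The extension takes values in 𝔹 by the maximum principle. Its Jacobian has no zeros, since a nonempty zero set would have codimension one.

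Thus ω₀ and 𝒦₀ extend to X as positive forms. The function u = log(𝒦/𝒦₀) satisfies

$$(\omega_0+i\partial\bar\partial u)^n=e^u\omega_0^n$$

and tends to 0 at ∂Ω. The equation excludes a positive maximum and a negative minimum. So u = 0, and Lemma 4 applies. ∎

For the rest of the paper, x is a singular point whose fibre contains a divisor. Let $E_1,\dots,E_l$ be the prime divisors in p⁻¹(x), and let V be a small conical neighbourhood of x.

**Lemma 8.** *If x satisfies condition 2 of Theorem 1(B), there are real numbers $b_i\le1$ with*

$$c_1(K_X)+\sum b_i[E_i]=0\quad\text{in }H^2(p^{-1}V,\mathbb R).$$

*Proof.* The group hol(π₁(V ∖ {x})) contains no nonabelian free group. By the ping-pong alternative for isometry groups of negatively curved symmetric spaces, it fixes a point of $\overline{\mathbb B}$ or preserves a pair of boundary points. So it preserves a set $\{\xi,\xi'\}\subset\overline{\mathbb B}$, where possibly ξ = ξ′. Each of its elements therefore multiplies

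$$\frac{(dw_1\wedge\dots\wedge dw_n)^{\otimes2}}{(1-\langle w,\xi\rangle)^{n+1}(1-\langle w,\xi'\rangle)^{n+1}}$$

by a nonzero constant. Pulling back by dev gives a nowhere vanishing multivalued section η of $2K_X$ over V ∖ {x}, with constant multipliers.

Near a smooth point of the fibre lying on $E_i$, choose polydisc coordinates (t, z′) with $E_i=\{t=0\}$. Work in a smaller polydisc with arg t bounded, and put w = dev(t, z′).

Cauchy's estimates bound the Jacobian of dev by C/|t|. The Kobayashi distance from (t, z′) to a base point, in the universal cover of the punctured polydisc, is O(log log(1/|t|)) as t → 0. Since dev decreases Kobayashi distances, $(1-|w|)^{-1}\le C(\log(1/|t|))^C$. So the coefficient $\hat\eta$ of η satisfies

$$|\hat\eta|\le C|t|^{-2}(\log(1/|t|))^{C'}.$$

Write $\hat\eta=t^{\alpha_i}\phi$ with $\alpha_i\in\mathbb C$ and φ single-valued. The bound shows that φ is meromorphic along t = 0. After absorbing its order into $\alpha_i$, the function φ is a holomorphic unit, and $\operatorname{Re}\alpha_i\ge-2$. The exponent is locally constant along $E_i$, so it depends only on i.

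Let ∇ be the Chern connection of a smooth metric on $2K_X$. The 1-form ∇η/η is single-valued, and locally it is $\alpha_i\,dt/t$ plus a smooth form. Its differential as a current gives

$$2c_1(K_X)=\sum\alpha_i[E_i]$$

in complex cohomology, outside an analytic set of codimension at least two. Removing such a set does not change H². Take real parts and put $b_i=-\operatorname{Re}\alpha_i/2$. ∎

## 6. Exceptional divisors: proof of (B)

Write K for $c_1(K_X)=[\gamma]$. For a unit (1,0)-vector ν, put $\operatorname{Hol}(\nu)=R(\nu,\bar\nu,\nu,\bar\nu)$.

Locally, $\omega=i\partial\bar\partial\log\|h\|^2$, where h is the vector of coefficients of an orthonormal basis of A². The Gauss equation gives Kobayashi's bound

$$\operatorname{Hol}(\nu)=2-\frac{\|(\partial_\nu^2h)^\perp\|^2}{\|h\|^2}\le2.\tag{8}$$

Here ⊥ denotes projection orthogonal to $h,\partial_1h,\dots,\partial_nh$. In particular, the inequality is strict if some f ∈ A² has zero 1-jet at the point and $\partial_\nu^2\hat f\ne0$.

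**Lemma 9.** *Let E ⊂ X be a compact prime divisor, possibly singular, with unit normal ν along its regular part. Then*

$$-(n-1)\,E^2\cdot K^{n-2}\le\int_E(1+\operatorname{Hol}(\nu))\,\gamma^{n-1}\le3\,E\cdot K^{n-1}.$$

*Proof.* Let s be the canonical section of 𝒪(E). Give 𝒪(E) a smooth Hermitian metric, with curvature $\Theta_E$. Along E, the section σ = ∇s of $T^*X\otimes\mathcal O(E)$ is holomorphic, and it is nonzero on Reg E. If Θ is the curvature of this tensor product, then on Reg E

$$i\partial\bar\partial\log(|\sigma|^2+\varepsilon)\ge-\frac{\langle i\Theta\sigma,\sigma\rangle}{|\sigma|^2+\varepsilon}.$$

Wedge with $\omega^{n-2}$ and integrate over E. The left side integrates to zero by Stokes' theorem on analytic sets. Dominated convergence as ε → 0 gives

$$0\le\int_E i\Theta_E\wedge\omega^{n-2}-\frac1{n-1}\int_E\sum_{j=1}^{n-1}R(e_j,\bar e_j,\nu,\bar\nu)\,\omega^{n-1},$$

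where $(e_j)$ is a unitary frame tangent to E. Since Ric(g) = −g, the sum equals −1 − Hol(ν). Divide by $(2\pi)^{n-1}$ and use (8). ∎

**Proposition 10.** *Let n ≥ 4. Suppose that*

$$K+[D]+\sum b_i[E_i]=0\quad\text{in }H^2(p^{-1}V,\mathbb R),\tag{9}$$

*where D is an effective ℚ-divisor containing none of the $E_i$. Then every $b_i\ge(n-1)/3$. If D = 0, then some $b_i>1$.*

*Proof.* Put $d_i=E_i\cdot K^{n-1}>0$ and $M_{ij}=E_i\cdot E_j\cdot K^{n-2}$. For i ≠ j we have $M_{ij}\ge0$, with equality only if $E_i\cap E_j=\emptyset$. Intersecting (9) with $E_i\cdot K^{n-2}$ gives $(Mb)_i\le-d_i$.

We first show that all $b_i>0$. Take a nonzero holomorphic germ vanishing at x, and let $m_i>0$ be the order of its pullback along $E_i$. The divisor of the pullback is principal and effective, so $(Mm)_i\le0$ for all i.

Suppose that $\min_j b_j/m_j=-t\le0$, attained at i. Then b + tm has nonnegative entries and its i-th entry is zero, so $(M(b+tm))_i\ge0$. This contradicts $(Mb)_i+t(Mm)_i<0$.

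Lemma 9 now gives

$$d_i\le-\sum_jM_{ij}b_j\le-b_iM_{ii}\le\frac{3b_i}{n-1}\,d_i.\tag{10}$$

This proves the first assertion. It also proves the second when n ≥ 5.

It remains to exclude the case n = 4, D = 0, with all $b_i=1$. Equality then holds throughout (10). So the $E_i$ are pairwise disjoint, and

$$\operatorname{Hol}(\nu)\equiv2\quad\text{on each }\operatorname{Reg}E_i.\tag{11}$$

Every irreducible curve C in p⁻¹(x) satisfies $\sum E_i\cdot C=-K\cdot C<0$, so it lies in some $E_i$. The fibre is connected and projective, so it consists of a single prime divisor E.

By (9), $L=\mathcal O(-E)|_E$ is ample and the dualizing line bundle $K_E=(K_X+E)|_E$ is numerically trivial. Let $Q(t)=\chi(E,K_E+tL)$. Serre duality on the Gorenstein threefold E and the numerical invariance of χ show that Q is odd. Hence

$$Q(t)=\alpha t^3+\beta t,\qquad\alpha=L^3/6>0.$$

Near x, the divisor −E is p-ample. The Grauert–Riemenschneider and relative Kodaira vanishing theorems give $R^qp_*\mathcal O(K_X-jE)=0$ there, for q ≥ 1 and j ≥ 0. The restriction sequences to E therefore give

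$$\dim\frac{p_*\mathcal O(K_X-jE)_x}{p_*\mathcal O(K_X-(j+1)E)_x}=Q(j+1).$$

Taking j = 0 shows that Q(1) ≥ 0. Thus Q(3) = 24α + 3Q(1) > 0, and some germ in $\mathcal G_x$ vanishes to order exactly two along E.

Apply Cartan's Theorem A on Ω′ to the coherent subsheaf of 𝒢 consisting of forms that vanish to order at least two along E. We obtain f ∈ A² vanishing to order exactly two along E. At a general point of E, this form has zero 1-jet and $\partial_\nu^2\hat f\ne0$. So (8) is strict there, contradicting (11). ∎

**Proof of (B).** By (A) we may assume n ≥ 4. Suppose that Ω is not biholomorphic to 𝔹. By Lemma 7, some singular point x has a divisor in its fibre.

Under condition 1, equation (9) holds with D = 0 and all $b_i\le1$, by the definition of log canonicity. Under condition 2, the same holds by Lemma 8. Under condition 3, equation (9) holds with $D=p_*^{-1}\Delta$ and all $b_i<(n-1)/3$. Each case contradicts Proposition 10. ∎

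**Proof of Corollary 2.** By (A) we may assume n ≥ 4. Isolated quotient singularities have finite local fundamental group. Isolated complete intersection singularities of dimension at least three have simply connected links [H]. Both therefore satisfy condition 2.

If π₁(∂Ω) contains no nonabelian free group, neither does its quotient π₁(Reg Ω) (Lemma 6). So condition 2 holds at every singular point.

If ∂Ω is algebraic, then Ω is a finite ball quotient by [HL, Corollary 4.1], and the first case applies.

Finally, for a nontrivial finite fixed point free Γ, the space 𝔹/Γ is singular and so is not the ball. By the first case, its Bergman metric is not Einstein. ∎

## References

[BE] D. Burns, C. Epstein, *Characteristic numbers of bounded domains*, Acta Math. 164 (1990).

[CO] B.-Y. Chen, K. Ogiue, *Some characterizations of complex space forms in terms of Chern classes*, Quart. J. Math. 26 (1975).

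[DF] H. Donnelly, C. Fefferman, *L²-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983).

[EXX] P. Ebenfelt, M. Xiao, H. Xu, *On the classification of normal Stein spaces and finite ball quotients with Bergman–Einstein metrics*, Int. Math. Res. Not. (2022).

[GS] S. Ganguly, S. Sinha, *Bergman–Einstein metrics on two-dimensional Stein spaces*, arXiv (2022).

[H] H. Hamm, *Lokale topologische Eigenschaften komplexer Räume*, Math. Ann. 191 (1971).

[HL] X. Huang, X. Li, *Bergman–Einstein metric on a Stein space with a strongly pseudoconvex boundary*, arXiv (2020).

[HX] X. Huang, M. Xiao, *A uniformization theorem for Stein spaces*, Complex Anal. Synerg. 6 (2020).

[NS] S. Nemirovski, R. Shafikov, *Uniformization of strictly pseudoconvex domains I, II*, Izv. Math. 69 (2005).

[P] V. K. Patodi, *An analytic proof of Riemann–Roch–Hirzebruch theorem for Kaehler manifolds*, J. Differential Geom. 5 (1971).
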